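# The connectivity threshold for linkages in semicomplete digraphs is asymptotically 3k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $(3+o(1))k$-connected semicomplete digraph with at least $6k$ vertices is $k$-linked, and that the constant 3 is optimal for every such order. In particular, every $(3+o(1))k$-connected tournament is $k$-linked, with no further assumption on its order or degrees. The best previous bound for tournaments was $21k-14$. Both upper bounds follow from an asymptotically sharp multicommodity version of Menger's theorem. We also show that the known lower bound $2.5k$ for tournaments is not asymptotically tight.

## 1. Introduction

Digraphs have no loops or parallel arcs, paths are directed, and "disjoint" means vertex-disjoint. A digraph is *semicomplete* if any two vertices are joined by at least one arc, and a *tournament* if they are joined by exactly one.

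A *cut* is a partition $(L,S,H)$ of the vertex set with $L,H\neq\emptyset$ and no arc from $L$ to $H$. A digraph is *$\kappa$-connected* if it has at least $\kappa+1$ vertices and every cut has $|S|\ge\kappa$. It is *$k$-linked* if it has at least $2k$ vertices and, for all distinct $x_1,\dots,x_k,y_1,\dots,y_k$, there are disjoint paths from $x_i$ to $y_i$, $i\in[k]$.

### Previous results

No amount of connectivity forces a general digraph to be 2-linked [15]. For tournaments, Thomassen [14] showed that there is a least $g(k)$ such that every $g(k)$-connected tournament is $k$-linked. His factorial bound was improved to

- $10^4k\log k$ by Kühn, Lapinskas, Osthus and Patel [9];
- $452k$ by Pokrovskiy [13];
- $40k-31$ by Meng, Rolek, Wang and Yu [11];
- $21k-14$ by Chen, Hou, Yu and Zhou [3], who asked for the value of $g(k)$.

Girão, Popielarz and Snyder [6] proved that $g(k)\ge 2.5k$ for even $k\ge6$.

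For semicomplete digraphs, Bang-Jensen [2] showed that the threshold for $k=2$ is 5. Zhou, Bang-Jensen and Yan [16] showed that connectivity $3k$ suffices if the minimum out-degree is at least $22k$. In terms of connectivity alone, this gives the bound $22k$. Connectivity $2k+1$ suffices if the minimum out-degree is quadratic in $k$, and then quadratic out-degree is necessary (Zhou and Yan [17], improving [6]).

### New results

We determine the threshold asymptotically for semicomplete digraphs.

**Theorem 1.**

(a) For every $\varepsilon>0$ and all sufficiently large $k$, every $(3+\varepsilon)k$-connected semicomplete digraph with at least $(5+\varepsilon)k$ vertices is $k$-linked.

(b) For all $k\ge2$ and $n\ge4k$, there is a $(3k-3)$-connected semicomplete digraph of order $n$ that is not $k$-linked.

A $3k$-connected tournament has more than $6k$ vertices, so part (a) gives the upper bound in the next theorem.

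**Theorem 2.** $\left(\frac52+\frac1{60}-o(1)\right)k\le g(k)\le(3+o(1))k$.

An *$A$–$B$ path* starts in $A$ and ends in $B$, and may be a single vertex. A *linkage* for pairs of vertex sets $(A_i,B_i)$, $i\in[k]$, is a family of disjoint paths $P_1,\dots,P_k$ in which $P_i$ is an $A_i$–$B_i$ path. Our main tool is the following.

**Theorem 3.** For every $\varepsilon>0$ and all sufficiently large $k$, the following holds. Let $G$ be a $(1+\varepsilon)k$-connected semicomplete digraph with at least $(3+\varepsilon)k$ vertices. Then any $k$ pairs $(A_i,B_i)$ with $|A_i|,|B_i|\ge(1+\varepsilon)k$ have a linkage.

Even for tournaments, and even when all the pairs are equal, connectivity $k$ and sets of size $k$ are needed. Thus $k$ different pairs cost asymptotically no more than Menger's theorem requires for one.

*Proof of Theorem 1(a).* Delete the $2k$ terminals to obtain $G$. Let $A_i$ be the set of out-neighbours of $x_i$ in $V(G)$, and $B_i$ the set of in-neighbours of $y_i$ in $V(G)$. Apply Theorem 3. ∎

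The same argument applies to any digraph with $v$ vertices and $k$ arcs, for large $k$. Connectivity $v+(1+\varepsilon)k$ and order $v+(3+\varepsilon)k$ guarantee a subdivision of it with prescribed branch vertices.

### Outline

By Menger's theorem, each pair in Theorem 3 has $(1+\varepsilon)k$ disjoint paths of its own. Averaging gives a fractional linkage, and the task is to round it. Arcs in dense regular pairs can be rounded by a hypergraph matching theorem. However, the connectivity may depend on sparse sets of arcs that the regularity lemma discards.

In Section 2 we show that the discarded arcs that must be restored form a graph with at most one cycle in each component. This allows us to round when $|V(G)|=O(k)$ (Section 3). Section 4 reduces the general case to that one, and Section 5 gives the lower bounds.

## 2. Restoring connectivity with a pseudoforest

The next lemma uses uncrossing of critical arcs, in the tradition of Mader [10] and of Frank and Jordán [5].

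**Lemma 4.** Let $s$ be a positive integer, $G$ an $s$-connected digraph of order $n$, and $G_0$ a spanning subdigraph of $G$. Suppose that in $G_0$ every vertex has in-degree and out-degree at least $s$ and is nonadjacent to at most $\Delta$ other vertices. Suppose also that $n\ge3s+2\Delta$.

Then there is a set $F\subseteq A(G)\setminus A(G_0)$ such that $G_0+F$ is $s$-connected, and an injection $F\to V(G)$ that sends each arc to one of its ends.

*Proof.* Choose $F$ inclusion-minimal so that $J=G_0+F$ is $s$-connected. Put $N=n-s+1$, and let $e_J(L,H)$ count the arcs of $J$ from $L$ to $H$. For disjoint nonempty sets $L,H$,
$$|L|+|H|\le N-1+e_J(L,H).\tag{1}$$
Indeed, there are $s$ internally disjoint paths from a vertex of $L$ to a vertex of $H$. Each uses a vertex outside $L\cup H$ or an arc from $L$ to $H$.

A *witness* for $e\in F$ is a pair $(L,H)$ of disjoint sets with $|L|+|H|=N$ such that $e$ is the only arc of $J$ from $L$ to $H$. By minimality and (1), every $e\in F$ has a witness. Call $e$ *low* if it has a witness with $|L|\le N/2$, and *high* otherwise. Send each low arc to its tail and each high arc to its head. We show that this map is injective.

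*Low arcs have distinct tails.* Let $e=uv$ and $e'=uv'$ be distinct arcs of $F$, with any witnesses $(L,H)$ and $(L',H')$. No $G_0$-out-neighbour of $u$ lies in $H\cup H'$, so $|H\cup H'|\le n-1-s=N-2$.

There is no arc of $J$ from $(L\cap L')\setminus\{u\}$ to $H\cup H'$. Hence $|L\cap L'|+|H\cup H'|\le N$. This follows from (1), or from the preceding bound if $L\cap L'=\{u\}$. Therefore
$$|L\cup L'|+|H\cap H'|\ge N.$$
Since $v\notin H'$ and $v'\notin H$, there is no arc of $J$ from $L\cup L'$ to $H\cap H'$. So (1) forces $H\cap H'=\emptyset$. Thus $|H|+|H'|\le N-2$, and $e,e'$ are not both low.

*High arcs have distinct heads.* With all arcs reversed, the same argument gives $|L|+|L'|\le N-2$ for two arcs with a common head.

*The head of a high arc is not the tail of a low arc.* Suppose that $e=uv$ is high and $e'=vw$ is low. Take witnesses $(L,H)$ and $(L',H')$ with $|L|>N/2$ and $|H'|\ge N/2$.

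As $v\in H\cap L'$, every vertex of $L\cap H'$ is nonadjacent to $v$ in $G_0$. So $|L\cap H'|\le\Delta$. Only $s-1$ vertices lie outside $L'\cup H'$, and $N/2>s+\Delta$. Hence $L\cap L'\ne\emptyset$, and similarly $H\cap H'\neq\emptyset$.

The only possible arc of $J$ from $L\cap L'$ to $H\cup H'$ is $e$, and the only possible one from $L\cup L'$ to $H\cap H'$ is $e'$. By (1), each of these two pairs of sets has total size at most $N$. The two totals sum to $2N$, so both equal $N$. By (1) again, $(L\cap L',H\cup H')$ is a witness for $e$. But $|L\cap L'|\le|L'|\le N/2$, contradicting that $e$ is high. ∎

**Corollary 5.** In Lemma 4, for any positive integer $M$, we can delete at most $2n/M$ vertices from $(V(G),F)$ so that every remaining weak component has at most $M$ vertices.

*Proof.* Each component of the underlying multigraph has no more edges than vertices, so it has at most one cycle. Deleting at most $n/M$ vertices turns the components of order more than $M$ into forests. Root their trees. Then repeatedly delete a deepest vertex whose subtree has more than $M$ vertices. This takes at most $n/M$ further deletions. ∎

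## 3. Digraphs of linear order

We use two standard results. The first follows from the degree form of the regularity lemma for digraphs of Alon and Shapira [1], as stated in [8, Lemma 7], with density threshold $2\xi$.

**Regularity lemma.** For $0<\xi<1/2$ there is $r_0$ such that the following holds. Every digraph $G$ of sufficiently large order $n$ has a vertex partition $V_0,V_1,\dots,V_r$ with $r\le r_0$, $|V_0|\le\xi n$ and $|V_1|=\dots=|V_r|=m$. Moreover, $G-V_0$ has a spanning subdigraph $G_0$ such that:

- **(R1)** Each vertex of $G_0$ has lost at most $4\xi n$ of its out-neighbours in $G$, and at most $4\xi n$ of its in-neighbours.
- **(R2)** If $G_0$ has an arc from $V_a$ to $V_b$, then it has at least $\xi^3m^2$ arcs from $P$ to $Q$ whenever $P\subseteq V_a$, $Q\subseteq V_b$ and $|P|,|Q|>\xi m$.

A *fractional matching* of a hypergraph is a nonnegative edge weighting with total weight at most 1 at each vertex.

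**Kahn's theorem [7].** For all $h$ and $\eta>0$ there is $\delta>0$ with the following property. Let $f$ be a fractional matching of a hypergraph whose edges have size at most $h$. If $\sum_{e\ni z,z'}f(e)\le\delta$ for all distinct vertices $z,z'$, then there is a matching with at least $(1-\eta)\sum_e f(e)$ edges.

**Proposition 6.** Fix $0<\varepsilon<1$ and $C\ge4$. For all sufficiently large $k$, the conclusion of Theorem 3 holds under the extra assumption $n=|V(G)|\le Ck$.

*Proof.* Implicit constants may depend on $\varepsilon$ and $C$. Set
$$\gamma=\frac{\varepsilon}{20},\quad \xi=\frac{\gamma}{10C},\quad \ell=\left\lceil\frac C\gamma\right\rceil,\quad M=2\ell,\quad s=\lceil(1+5\gamma)k\rceil,\quad k'=(1+\gamma)k.$$
Thus $\xi n\le\gamma k/10$ and $n/\ell\le\gamma k$.

**Step 1: blocks and segments.** Apply the regularity lemma. Then $G-V_0$ is $s$-connected. By (R1), all in-degrees and out-degrees in $G_0$ are at least $s$, and each vertex has at most $\Delta=8\xi n$ non-neighbours in $G_0$. Also $n-|V_0|\ge3s+2\Delta$.

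Take $F$ from Lemma 4, applied to $G-V_0$ and $G_0$. Delete at most $\gamma k$ vertices as in Corollary 5, and call the remaining components *blocks*.

By Menger's theorem, $G_0+F$ contains $s$ disjoint $A_i$–$B_i$ paths for each $i$. Discard those that contain a deleted vertex or have more than $\ell$ vertices. This leaves a family $\mathcal P_i$ with $|\mathcal P_i|\ge(1+3\gamma)k$.

Call the arcs of $G_0$ on these paths *links*. Removing the links leaves a family $\mathcal S_i$ of disjoint paths, called *segments*, each contained in a block. A segment is *initial* or *final* if it begins or ends its path in $\mathcal P_i$.

**Step 2: spreading the links.** Fix $i$. Let $c_{ab}$ be the number of links from $V_a$ to $V_b$. Let $T_a$ be the set of tails of links in $V_a$, and $R_b$ the set of heads of links in $V_b$. Then $\sum_bc_{ab}=|T_a|$ and $\sum_ac_{ab}=|R_b|$.

Whenever $c_{ab}>0$, put nonnegative weights of maximum total on the arcs of $G_0$ from $T_a$ to $R_b$, subject to the following capacities:
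$$\frac{c_{ab}}{\xi^3m^2}\ \text{ on each arc},\qquad \frac{c_{ab}}{|T_a|}\ \text{ at each tail},\qquad \frac{c_{ab}}{|R_b|}\ \text{ at each head}.$$
Every arc from an unsaturated tail to an unsaturated head is at capacity. If more than $\xi m$ tails and more than $\xi m$ heads are unsaturated, then (R2) gives total weight at least $c_{ab}$. So in every case the total is at least
$$c_{ab}\left(1-\frac{\xi m}{|T_a|}-\frac{\xi m}{|R_b|}\right).$$
Summed over $a$ and $b$, the total weight is at least the number of links minus $2\xi n$.

For $\sigma,\tau\in\mathcal S_i$, let $p(\sigma,\tau)$ be the weight of the arc from the last vertex of $\sigma$ to the first vertex of $\tau$, or 0 if there is no such weighted arc. The matrix $p$ has these properties:

- Its entries are at most $1/(\xi^3m)=O(1/k)$.
- Its row and column sums are at most 1.
- The columns of initial segments and the rows of final segments vanish.
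- Over the non-final segments, the row sums fall short of 1 by at most $2\xi n$ in total.

**Step 3: routes.** A *walk* is a sequence $\sigma_1,\dots,\sigma_j$ in $\mathcal S_i$ with $\sigma_1$ initial and with positive *weight* $\prod_{a<j}p(\sigma_a,\sigma_{a+1})$. These are the trajectories obtained by placing unit mass at each initial segment and moving it according to $p$.

The walks ending at a given segment have total weight at most 1. This follows from the column sums, by induction on a bound for the number of terms. So all walks together have weight at most $n$. The total weight of the $j$-term walks is nonincreasing in $j$, so it is at most $n/\ell$ when $j=\ell+1$. The mass lost at non-final segments is at most $2\xi n$.

An *$i$-route* is a walk with at most $\ell$ terms, lying in distinct blocks, that ends at a final segment. Concatenating its terms gives an $A_i$–$B_i$ path in $G$. The mass that revisits a block within its first $\ell$ terms is at most $n\ell M\max p=O(1)$. Hence the $i$-routes have total weight at least
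$$|\mathcal P_i|-n/\ell-2\xi n-O(1)\ge k'.$$
The routes that contain $\sigma$ have weight at most 1. Those that contain $\sigma$ and later $\tau$ have weight at most $\ell\max p$. Normalising gives a probability distribution $x_i$ on $i$-routes with
$$\sum_{\omega\ni\sigma}x_i(\omega)\le\frac1{k'},\qquad \sum_{\omega\ni\sigma,\tau}x_i(\omega)=O(k^{-2})\quad(\sigma\ne\tau).\tag{2}$$

**Step 4: labelling the blocks.** Independently for each block, give it the label $i$ with probability $1/k'$ for each $i\in[k]$. With the remaining probability $1-k/k'\ge\gamma/2$, declare it *reserved*. The reserve plays the role of the sampling trick in [12].

Segments from different families are identified if they are the same path. A segment $\sigma$ is *active* if its block has a label $j$ with $\sigma\in\mathcal S_j$. Active segments are pairwise disjoint, and $\sigma$ is active with probability
$$\pi(\sigma)=|\{j:\sigma\in\mathcal S_j\}|/k'.$$
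A block contains at most $M'=(M+1)^M$ different segments. Put
$$\rho=\frac{(\gamma/2)^\ell}{2\ell M},\qquad \eta=\frac{\rho}{3\ell},\qquad \theta=\frac{\eta}{4CM'}.$$

Each $\mathcal P_i$ contains at least $k/(\ell M)$ paths no two of which meet the same block. Each of these lies entirely in reserved blocks with probability at least $(\gamma/2)^\ell$, independently of the others. By Chernoff's bound, the following holds with probability $1-o(1)$:

$(*)$ For every $i$, at least $\rho k$ paths of $\mathcal P_i$ lie entirely in reserved blocks.

**Step 5: rounding.** Form a hypergraph whose vertices are the indices in $[k]$ and the segments, so that it has $O(k)$ vertices. Each $i$-route $\omega$ gives an edge $e=\{i\}\cup\omega$ of weight $x(e)=x_i(\omega)$. Equal edges are merged and their weights added. Regard every index $i$ as active, with $\pi(i)=1$. By (2), for distinct vertices $z,z'$,
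$$\sum_{e\ni z}x(e)\le\pi(z),\qquad \sum_{e\ni z,z'}x(e)=O(1/k).\tag{3}$$

The total weight is $k$. Discard the edges that contain a segment $\sigma$ with $\pi(\sigma)<\theta$. This loses weight at most $\theta M'n\le\eta k/4$. For the remaining edges define
$$f(e)=x(e)\prod_{z\in e}\frac{\mathbf 1[z\text{ is active}]}{\pi(z)},\qquad X_z=\sum_{e\ni z}f(e).$$
Then $f(e)\le\theta^{-\ell}x(e)$. Since the segments of an edge lie in distinct blocks, $\mathbb Ef(e)=x(e)$.

Condition on $z$ being active. By (3), $X_z$ has mean at most 1. Two terms of $X_z$ are independent unless their edges use a common block other than that of $z$ (if $z$ is a segment). For a fixed $e\ni z$, the edges $e'\ni z$ that share such a block with $e$ have total $x$-weight $O(1/k)$, by (3). So the conditional variance of $X_z$ is $O(1/k)$. As $X_z=0$ when $z$ is inactive,
$$\mathbb E\max(X_z-1,0)=O(k^{-1/2}).$$

Decrease $f$ to a fractional matching $f'$, losing total weight at most $\sum_z\max(X_z-1,0)$. Then
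$$\mathbb E\sum_ef'(e)\ge k-\eta k/4-O(\sqrt k)\ge k-\eta k/2.$$
Every edge contains an index, so always $\sum_ef'(e)\le k$. By Markov's inequality, $\sum_ef'(e)\ge(1-\eta)k$ with probability at least $1/2$. Fix a labelling for which this and $(*)$ both hold.

The weighted codegrees of $f'$ are $O(1/k)$. Kahn's theorem, applied to the support of $f'$, gives a matching with at least $(1-2\eta)k$ edges. Active segments are disjoint, so we obtain disjoint $A_i$–$B_i$ paths in unreserved blocks for all but at most $2\eta k$ indices.

Choose paths for the remaining indices greedily from $(*)$. This is possible because together they use at most $2\eta\ell k<\rho k$ vertices. ∎

## 4. Reduction to linear order

A *score order* of a semicomplete digraph lists its vertices as $v_1,\dots,v_n$ by nondecreasing out-degree in some spanning tournament.

**Lemma 7.** Let $b$ be a positive integer, and let $(L,S,H)$ be a cut of a semicomplete digraph with $|S|\le b$. In a score order, every vertex of $H$ has index greater than $|L|-2b$. Every vertex of $L$ has index at most $n-|H|+2b\le|L|+3b$.

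*Proof.* In the spanning tournament, every vertex of $H$ has out-degree at least $|L|$. A vertex of $L$ with out-degree at least $|L|$ has fewer than $b$ in-neighbours in $L$, and there are fewer than $2b$ such vertices. So at least $|L|-2b$ vertices precede all of $H$. The second statement follows by reversing the arcs and the order. ∎

The next lemma lets us delete many more vertices than the connectivity while losing few paths, provided that we have enough choices for each deletion.

**Lemma 8.** For every $\delta>0$ and positive integer $c$ there is $q$ such that the following holds for all large integers $K$. Let a semicomplete digraph $G$ contain $K$ disjoint $U$–$U'$ paths. Let at most $cK$ pairwise disjoint $q$-sets of vertices, called *pools*, be given outside $U\cup U'$.

Then there is a set $\Pi$, consisting of one vertex from each pool, such that $G-\Pi$ contains at least $(1-\delta)K$ disjoint $U$–$U'$ paths.

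*Proof.* Fix the $K$ paths and a score order. Put $b=(c+1)K$ and $q=\lceil48(c+1)/\delta\rceil$. For an integer $\lambda$, call an arc $v_iv_j$ of the paths *$\lambda$-relevant* if
$$i\le\lambda+3b\quad\text{and}\quad j>\lambda-2b.$$
Call $\lambda$ *thin* if at most $12b$ arcs are $\lambda$-relevant. Let $W_\lambda$ be the set of pool vertices that are ends of $\lambda$-relevant arcs.

Each arc is relevant for an interval of values of $\lambda$, and at most $2cqK$ arcs of the paths meet a pool. So there are only $O(K)$ distinct sets $W_\lambda$.

Choose one vertex from each pool, uniformly and independently, to form $\Pi$. For thin $\lambda$ we have $\mathbb E|\Pi\cap W_\lambda|\le24b/q\le\delta K/2$. By Hoeffding's inequality and a union bound, we can fix $\Pi$ with
$$|\Pi\cap W_\lambda|\le\delta K\quad\text{for all thin }\lambda.\tag{4}$$

Suppose that the conclusion fails. By Menger's theorem, some set $S_0$ with $|S_0|<(1-\delta)K$ meets all $U$–$U'$ paths of $G-\Pi$. Put $S=S_0\cup\Pi$. Let $L$ be the set of vertices reachable from $U\setminus S$ in $G-S$, and let $H$ be the rest of $G-S$. More than $\delta K$ of our paths avoid $S_0$, and each of them starts in $L$ and ends in $H$. So $(L,S,H)$ is a cut with $|S|\le b$.

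We claim that $\lambda=|L|$ is thin. At most $10b$ arcs of the paths have an end with index in $(\lambda-2b,\lambda+3b]$. By Lemma 7, any other $\lambda$-relevant arc has its tail outside $H$ and its head outside $L$. It therefore has an end in $S$, and there are at most $2b$ such arcs. This proves the claim.

Each path that avoids $S_0$ has a subpath from $L$ to $H$ whose interior is nonempty and lies in $\Pi$. By Lemma 7, this subpath starts at an index at most $\lambda+3b$ and ends at an index greater than $\lambda-2b$. Its last arc whose tail has index at most $\lambda+3b$ is therefore $\lambda$-relevant, and this arc has an end in $\Pi$. Hence $|\Pi\cap W_\lambda|>\delta K$, contradicting (4). ∎

**Lemma 9.** For $0<\delta<1$ there is $C$ such that the following holds for all large integers $K$. Let $G$ be a $K$-connected semicomplete digraph with more than $CK$ vertices. Let $(A_i,B_i)$ be at most $K$ pairs of vertex sets of size at least $K$.

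Then there is a $(1-\delta)K$-connected semicomplete digraph $G'$ with $10K\le|V(G')|\le CK$, and there are pairs $(A_i',B_i')$ of vertex sets of size at least $K$ in $G'$, such that a linkage for these pairs yields a linkage for the original pairs in $G$.

*Proof.* Take $q$ from Lemma 8 with $c=82$, and put $C=80+82q$. Write $V=V(G)$ and fix a spanning tournament $T$ of $G$.

**Weights.** We use a capped version of the tournament game (cf. [4]). Let
$$\mathcal Z=\Big\{z\in[0,1]^V:\sum_vz_v=20K\Big\},\qquad \phi_z(v)=z(N_T^+(v))-z(N_T^-(v)).$$
The bilinear form $\sum_vy_v\phi_z(v)$ is skew-symmetric. By the minimax theorem, there is $z\in\mathcal Z$ for which it is nonnegative for all $y\in\mathcal Z$.

The form vanishes at $y=z$, so some $u$ has $z_u>0$ and $\phi_z(u)\ge0$. If $z_v<1$ and $\phi_z(v)<0$, then moving a little weight from $u$ to $v$ gives a $y$ at which the form is negative. Hence $z_v<1$ implies $\phi_z(v)\ge0$, and so $z(N_T^+(v))\ge9K$.

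Symmetrically, there is $z'\in\mathcal Z$ such that $z'_v<1$ implies $z'(N_T^-(v))\ge9K$. Let $E=\{v:z_v=1\text{ or }z'_v=1\}$. Then $|E|\le40K$.

**Requests.** For each $v\in E$, choose as its *out-request* a set of $\min(4K,d_G^+(v))$ out-neighbours. Choose its *in-request* symmetrically. For each index $i$, choose a $K$-subset of $A_i$ as its out-request and a $K$-subset of $B_i$ as its in-request. This gives an indexed family of at most $82K$ requests. Their union $Y$ has size $O(K^2)$.

**The vertex set.** Include each $v$ in a set $Z_0$ independently with probability $\min(1,z_v+z'_v)$. Then $E\subseteq Z_0$. A vertex $v\notin E$ has at least $5K$ out-neighbours and at least $5K$ in-neighbours in $Z_0$ with probability $1-e^{-\Omega(K)}$. This event is independent of whether $v\in Z_0$. So the expected number of failures in $(Y\cup Z_0)\setminus E$ is at most $(|Y|+40K)e^{-\Omega(K)}=o(1)$. We can therefore fix $Z_0$ with $10K\le|Z_0|\le80K$ such that:

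$(**)$ Every vertex of $(Y\cup Z_0)\setminus E$ has at least $5K$ out-neighbours and at least $5K$ in-neighbours in $Z_0$.

Start with $Z=Z_0$ and all requests *pending*. Whenever some $j\ge1$ pending requests together contain fewer than $qj$ vertices outside $Z$, add these vertices to $Z$ and declare those requests *settled*. At the end, $Z\subseteq Y\cup Z_0$ and $|Z|\le CK$. By Hall's theorem, the pending requests contain pairwise disjoint $q$-sets outside $Z$, one for each request. These are our pools.

Let $U$ and $U'$ be the first and last $K$ vertices in a score order of $G[Z]$. By Menger's theorem, $G$ contains $K$ disjoint $U$–$U'$ paths. Lemma 8 gives a *representative* in the pool of each pending request. It also gives a family $\mathcal Q$ of at least $(1-\delta)K$ disjoint $U$–$U'$ paths that avoid all the representatives.

**The digraph.** Obtain $G'$ from $G[Z]$ by adding the following arcs.

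- If the out-request of $v\in E$ has representative $u$, add arcs from $v$ to all out-neighbours of $u$ in $Z\setminus\{v\}$. Treat in-requests symmetrically.
- For each subpath of a path in $\mathcal Q$ with ends in $Z$ and nonempty interior outside $Z$, add the arc from its first vertex to its last.

If the out-request of $i$ is settled, let $A_i'$ be that request. If it has representative $u$, let $A_i'=N_G^+(u)\cap Z$. Define $B_i'$ symmetrically. By $(**)$, all these sets have size at least $K$.

Given a linkage in $G'$, replace each new arc by a path of $G$ that gave rise to it. Where necessary, extend the $i$th path by the representatives of the requests of $i$. No vertex is used twice. Indeed, the new arcs through a given representative all have the same tail or all have the same head. Any other vertex outside $Z$ that we use serves only one arc or one end of one path. So we obtain a linkage in $G$.

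**Connectivity.** By construction and $(**)$, every $v\in Z$ either has at least $4K$ out-neighbours in $G'$ or has $N_G^+(v)\subseteq Z$. The same holds for in-neighbours.

Suppose that $G'$ has a cut $(L,S,H)$ with $|S|<(1-\delta)K$. If $N_G^+(v)\subseteq Z$ for all $v\in L$, then $S$ separates $L$ from $H$ in $G$, which is impossible. So some vertex of $L$ has at least $4K$ out-neighbours in $G'$, and $|L|\ge3K$. Similarly $|H|\ge3K$.

Now $(L,S,H)$ is also a cut of $G[Z]$. Lemma 7 with $b=K$ gives $U\cap H=U'\cap L=\emptyset$, so $S$ meets every $U$–$U'$ path of $G'$. But $\mathcal Q$ yields at least $(1-\delta)K$ disjoint such paths, a contradiction. ∎

*Proof of Theorem 3.* We may assume that $\varepsilon<1$. Put $K=\lceil(1+\varepsilon)k\rceil$ and $\delta=\varepsilon/4$, and take $C$ from Lemma 9. If $|V(G)|\le CK$, apply Proposition 6 to $G$. Otherwise apply it to $G'$ with $\varepsilon/2$ in place of $\varepsilon$. This is allowed because $(1-\delta)K\ge(1+\varepsilon/2)k$ and $10k\le|V(G')|\le2Ck$. ∎

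## 5. Lower bounds

Both constructions use the counting obstruction of [6]: the paths together need more vertices of a set $W$ than it contains. Write $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$.

*Proof of Theorem 1(b).* Let $W=\mathbb Z_{2k-1}$. For $i\in[k]$ put $A_i=\{i+1,\dots,i+k-1\}$ and $B_i=W\setminus A_i$. Any $j\ge1$ of the sets $A_i$ cover at least $k+j-2$ vertices. The same is true of the sets $B_i$, since $B_i\supseteq A_i+(k-1)$.

Take the complete digraph on $X\cup Y\cup W\cup Z$, where $Z$ brings the order up to $n$. For each $i$, delete

- the arc $x_iy_i$;
- the arcs from $x_i$ to $(W\cup Z)\setminus A_i$;
- the arcs from $(W\cup Z)\setminus B_i$ to $y_i$.

The result is semicomplete. A path from $x_i$ to $y_i$ that avoids the other terminals uses at least two vertices of $W$. So the digraph is not $k$-linked.

In any cut $(L,S,H)$ we have $L\subseteq X$ or $H\subseteq Y$. Suppose that $L\subseteq X$, and let $j=|L|$. If $j=1$, then $|S|\ge(2k-2)+(k-1)=3k-3$. If $j\ge2$, then $|S|\ge(2k-j)+(k+j-2)=3k-2$. The case $H\subseteq Y$ is the same, using the sets $B_i$. ∎

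*Proof of the lower bound in Theorem 2.* Since $g$ is nondecreasing, we may assume that $k=60t$. Partition $[k]$ into $I_0,I_1,I_2$ of sizes $48t,6t,6t$, and let $X_j=\{x_i:i\in I_j\}$. Let $W$ be the disjoint union of $P,Q,M,R$, with $|P|=|Q|=|M|=41t$ and $|R|=9t-1$. Define
$$(A_i,B_i)=\begin{cases}(Q\cup C_i,\ W\setminus(Q\cup C_i))&i\in I_0,\\ (P,M)&i\in I_1,\\ (M,Q)&i\in I_2,\end{cases}$$
where the $C_i$ are independent uniformly random subsets of $M\cup R$.

Let $Z$ induce any $151t$-connected tournament, so that $|Z|>302t$. Writing $A\Rightarrow B$ when all arcs between $A$ and $B$ go from $A$ to $B$, we extend it to a tournament on $X\cup Y\cup W\cup Z$ as follows.

- $Q\cup Y\Rightarrow Z\Rightarrow P\cup X$. Every vertex of $M\cup R$ has at least $151t$ in-neighbours and at least $151t$ out-neighbours in $Z$.
- $Q\Rightarrow M\Rightarrow P$, $P\Rightarrow R\Rightarrow Q$, and $P\Rightarrow Q$. The other arcs inside $W$ are arbitrary.
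- For $w\in W$, we have $x_i\to w$ exactly when $w\in A_i$, and $w\to y_i$ exactly when $w\in B_i$.
- $x_i\to y_j$ exactly when $i\ne j$.
- Pairs inside $X$ are oriented independently. A pair between $X_0$ and $X_1\cup X_2$ is oriented away from $X_0$ with probability $1/12$. The other pairs are oriented uniformly.
- $y_j\to y_i$ exactly when $x_i\to x_j$.

These rules are invariant under reversing all arcs and exchanging $X$ with $Y$, $P$ with $Q$, $I_1$ with $I_2$, and each $C_i$ with its complement in $M\cup R$.

*The tournament is not $k$-linked.* A path from $x_i$ to $y_i$ that avoids the other terminals has its second vertex in $A_i$ and its penultimate vertex in $B_i$. These sets are disjoint. If $i\in I_1$, its third vertex lies in $W\setminus M$, so it uses at least three vertices of $W$. The case $i\in I_2$ is symmetric. Thus the $k$ paths need $2\cdot48t+3\cdot12t=132t>|W|$ vertices of $W$.

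*Connectivity.* By Chernoff's bound and union bounds, the following properties and their mirror images hold with probability $1-o(1)$.

1. Every vertex of $X$ has out-degree $(151+o(1))t$. The coefficient of $t$ is $60+66+24+1$ for $X_0$, and $60+41+44+6$ for $X_1\cup X_2$.
2. Any set of at least $\sqrt t$ vertices of $X$ sends an arc to all but at most $\sqrt t$ of the other vertices of $X$.
3. Any family of at least $\sqrt t$ of the sets $C_i$ covers all but at most $\sqrt t$ vertices of $M\cup R$.

For 2 and 3, the failure probability is at most $e^{O(\sqrt t\log t)}(11/12)^t$. Fix such an outcome.

Delete a set $S$ with $|S|<151t$. Then $Z\setminus S$ is strongly connected. Suppose that the set $L$ of remaining vertices that cannot reach $Z\setminus S$ is nonempty. Then $L\subseteq P\cup X$, and $S$ contains every out-neighbour of $L$ outside $L$.

Take the first case in the table that applies. In each case $S$ contains all but $o(t)$ vertices of the set shown.

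| Case | Set | Size, up to $o(t)$ |
|---|---|---|
| $L\subseteq P$ | $Q\cup R\cup X_0\cup X_2\cup\{y_i:i\in I_0\}$ | $152t$ |
| $\lvert L\cap X_0\rvert\ge\sqrt t$ | $Y\cup Q\cup M\cup R$ | $151t$ |
| $L\cap P\ne\emptyset$ | $Y\cup X_0\cup Q\cup R$ | $158t$ |
| $\lvert L\rvert<2\sqrt t$ | the out-neighbourhood of a vertex of $L$ | $151t$ |
| $L$ meets both $X_1$ and $X_2$ | $Y\cup X_0\cup P\cup M$ | $190t$ |
| $L$ meets $X_1$ | $Y\cup X_0\cup X_2\cup P$ | $155t$ |
| $L$ meets $X_2$ | $Y\cup X_0\cup X_1\cup M$ | $155t$ |

So $|S|\ge(151-o(1))t$. By symmetry, the same bound holds if some remaining vertex cannot be reached from $Z\setminus S$. The tournament is therefore $(151/60-o(1))k$-connected. ∎

## 6. Open questions

We have not determined the asymptotic constant for tournaments alone. Theorem 2 confines the limit points of $g(k)/k$ to $[151/60,\,3]$.

For semicomplete digraphs, Theorem 1(a) does not cover orders below $(5+\varepsilon)k$. This restriction enters only through Lemma 4. It is natural to ask whether connectivity $3k+O(1)$ suffices for every order.
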